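\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rem}{\mathcal R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An $H$-theorem for the one-dimensional\\ inelastic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $H(g)=-\int\sqrt g$ is a strict Lyapunov functional for the scaled
one-dimensional inelastic Boltzmann equation with Maxwell interactions. The result
holds for every degree of inelasticity and every initial density of finite energy, and it
settles a conjecture of Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT}. The
sign of the entropy production is obtained from a new sharp convolution inequality
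for three probability densities, which plays here the role of Shannon's entropy
power inequality and is saturated exactly by Cauchy densities. The proof is based
on a test function built from the positive frequencies of one of the densities, and it
leaves an explicit remainder. By means of this remainder we also show that the entropy of every
solution converges to that of the homogeneous cooling state.
\end{abstract}

\section{Introduction}

In 2000 Ben-Naim and Krapivsky \cite{BK} proposed a model of a granular gas on the
line in which pairs of particles collide at a constant rate according to the rule
\[
v^*=pv+qw,\qquad w^*=qv+pw,\qquad p+q=1,\quad 0<q\le p .
\]
The coefficient of restitution is $p-q\in[0,1)$. With the notation
$f_p(v)=p^{-1}f(v/p)$, the velocity density solves the Boltzmann equation
\begin{equation}\label{boltz}
\partial_t f=f_p*f_q-f,\qquad f(\cdot,0)=f_0 .
\end{equation}
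Up to a translation and a change of units, an initial density of finite energy
satisfies
\begin{equation}\label{norm}
f_0\ge0,\qquad \int_\R f_0\dd v=1,\qquad \int_\R vf_0\dd v=0,\qquad
\int_\R v^2f_0\dd v=1 .
\end{equation}
Collisions conserve mass and momentum, whereas the energy decays like $e^{-2pqt}$.
The scaled density $g(v,t)=e^{-pqt}f(e^{-pqt}v,t)$ therefore satisfies
\eqref{norm} at all times. It is a weak solution of
\begin{equation}\label{scaled}
\partial_t g+pq\,\partial_v(vg)=g_p*g_q-g,\qquad g(\cdot,0)=g_0:=f_0 .
\end{equation}
Baldassarri, Marini Bettolo Marconi and Puglisi \cite{BMP} found that this equation
has a steady state which does not depend on $p$, the homogeneous cooling state
\[
g_\infty(v)=\frac{2}{\pi(1+v^2)^2},\qquad \hat g_\infty(\xi)=(1+|\xi|)e^{-|\xi|}.
\]

The relaxation to $g_\infty$ has been studied mostly through the Fourier transform.
Weak convergence is proved in \cite{BC,PT,BLM}. Strong convergence is obtained in
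\cite{FPTT,BLM} under regularity assumptions on $g_0$, and for $p=q=1/2$ explicit
rates in Sobolev norms and a spectral gap in weighted $L^1$ spaces are given in
\cite{ABCLT}. None of these arguments rests on an entropy. This reflects a basic
difficulty of the kinetic theory of granular gases \cite{Vil}. The proof of
Boltzmann's $H$-theorem uses the reversibility of collisions, and it breaks down as
soon as they dissipate energy. Close to the elastic case one can still use the
classical entropy \cite{MM}, or the Fisher information \cite{CCC}, and control the
errors. Far from it, candidate $H$-functionals have been supported by numerical
evidence \cite{MPV,GMMMRT}.

For equation \eqref{scaled} a precise conjecture was made by Furioli, Pulvirenti,
Terraneo and Toscani \cite[Section 7]{FPTT}. They noticed that $g_\infty$ minimizes,
under the constraints \eqref{norm}, the convex functional
\[
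H(g)=-\int_\R\sqrt{g(v)}\dd v ,
\]
and they computed that, formally, $\frac{\rm d}{{\rm d}t}H(g(t))=-\frac12D(g(t))$, where
\begin{equation}\label{defD}
D(g)=\int_\R\frac{g_p*g_q(v)}{\sqrt{g(v)}}\dd v-(1-pq)\int_\R\sqrt{g(v)}\dd v .
\end{equation}
They conjectured that $D\ge0$, so that $H$ is an entropy for the model, and they
compared this inequality with the entropy power inequality of Shannon and Stam \cite{Sta}.

In this paper we prove the conjecture. Throughout, we agree that $0/0=0$,
$0\cdot\infty=0$ and $c/0=+\infty$ for $c>0$. Our main result is the following.

\begin{theo}[$H$-theorem]\label{thH}
Let $0<q\le p$, $p+q=1$, and let $g(t)$ be the solution of \eqref{scaled} issued
from a density $g_0$ satisfying \eqref{norm}. Then $D(g(t))\ge0$ for all $t\ge0$, and
\begin{equation}\label{Hid}
H(g(t))+\frac12\int_s^tD(g(\tau))\dd\tau=H(g(s)),\qquad 0\le s\le t .
\end{equation}
Unless $g_0=g_\infty$, the function $t\mapsto H(g(t))$ is strictly decreasing.
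\end{theo}

No smoothness, positivity or closeness to equilibrium is required of $g_0$. As far
as we know, this is the first $H$-theorem with an explicit entropy for a nonlinear
inelastic Boltzmann equation which covers all coefficients of restitution. Theorem
\ref{thH} is proven in Section \ref{secH}. Its core is the conjectured
inequality, for which we also find the cases of equality.

\begin{theo}\label{thD}
Let $0<q\le p$, $p+q=1$. Every probability density $g$ with
$\sqrt g\in L^1(\R)$ satisfies
\[
\int_\R\frac{g_p*g_q}{\sqrt g}\dd v\ \ge\ (1-pq)\int_\R\sqrt g\dd v .
\]
Equality holds if and only if $g(v)=b^{-1}g_\infty((v-v_0)/b)$ for some $b>0$ and
$v_0\in\R$.
\end{theo}

The entropy power inequality and the sharp Young inequalities \cite{BL,Bar} are
saturated by Gaussians, so they are not adapted to Theorem \ref{thD}. What we use
instead is a new inequality, in which the three occurrences of $g$ on the left hand
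side are replaced by unrelated functions and the parameters $p,q$ disappear. By a
Cauchy density we mean a translate of $c_b(x)=b/(\pi(b^2+x^2))$, with $b>0$.

\begin{theo}\label{th3}
Let $u_1,u_2,u_3\in L^2(\R)$ be probability densities. Then
\begin{equation}\label{three}
\iint_{\R^2}\frac{u_1(x)^2\,u_2(y)^2}{u_3(x+y)}\dd x\dd y\ \ge\
\int_\R u_1^2\dd x+\int_\R u_2^2\dd x-\int_\R u_3^2\dd x .
\end{equation}
Equality holds if and only if $u_1$ and $u_2$ are Cauchy densities and
$u_3=u_1*u_2$.
\end{theo}

Theorems \ref{thD} and \ref{th3} are proven in Section \ref{secineq}. Minimizing
\eqref{three} over $u_2$ turns it into an upper bound for the integral, over all
translations of $u_1$, of the reciprocal of the $\chi^2$-divergence from $u_3$. This
bound is the objective of Section \ref{secchi}. We estimate the divergence from
below by means of a test function, as in the classical inequality of Hammersley,
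Chapman and Robbins \cite{Ham,CR}. The test function involves only the positive
frequencies of $u_1$. After integration over the translations the problem
is then set on a half line, where it can be solved by completing squares. The idea of
reaching rational extremals through the Cauchy--Schwarz inequality on the positive
frequencies is familiar from the theory of the cubic Szeg\H o equation, see
\cite{Poc}.

The squares which are left over yield a compactness property of densities with small
entropy production. In Section \ref{secconv} we use it to identify the limit of the
entropy, again under the sole assumption of finite energy.

\begin{theo}\label{thconv}
Under the assumptions of Theorem \ref{thH}, $H(g(t))$ decreases to
$H(g_\infty)=-\sqrt{2\pi}$ as $t\to+\infty$. In particular
\[
\lim_{t\to+\infty}\int_\R(1+v^2)\,|g(v,t)-g_\infty(v)|\dd v=0 .
\]
\end{theo}

Finally, in Section \ref{secopen} we discuss other collision rules and a second
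inequality proposed in \cite{FPTT}, which turns out to be false.

\section{Preliminary results}\label{secprel}

We use the Fourier transform $\hat u(\xi)=\int_\R u(x)e^{-ix\xi}\dd x$. For real
$u\in L^2(\R)$, Plancherel's formula gives
\begin{equation}\label{planch}
\int_0^\infty|\hat u(\xi)|^2\dd\xi=\pi\int_\R u^2\dd x .
\end{equation}

Equation \eqref{boltz} is an ordinary differential equation in $L^1(\R)$ with a
locally Lipschitz right hand side. The following facts are classical.

\begin{prop}[see \cite{PT} and {\cite[Section 2]{FPTT}}]\label{exist}
If $f_0$ satisfies \eqref{norm}, equation \eqref{boltz} has a unique solution
$f\in C^1([0,+\infty),L^1(\R))$. For every $t\ge0$, $f(t)$ is a probability density
with mean zero and second moment $e^{-2pqt}$.
\end{prop}

By the solution of \eqref{scaled} we always mean the function $g$ obtained by scaling
this $f$. Its weak convergence is also known \cite{PT,BLM}. We include a short proof
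in the Appendix.

\begin{lem}\label{weak}
If $g_0$ satisfies \eqref{norm}, then $\hat g(\xi,t)\to\hat g_\infty(\xi)$ as
$t\to+\infty$, for every $\xi\in\R$.
\end{lem}

The next elementary lemma shows that $H(g)-H(g_\infty)$ is the square of a weighted
Hellinger distance. In particular $g_\infty$ is the only minimizer of $H$ under the
constraints \eqref{norm}.

\begin{lem}\label{hell}
If $g$ satisfies \eqref{norm}, then $0<\int_\R\sqrt g\dd v\le\sqrt{2\pi}$ and
\[
\frac18\left(\int_\R(1+v^2)|g-g_\infty|\dd v\right)^2\le
\int_\R(1+v^2)\big(\sqrt g-\sqrt{g_\infty}\big)^2\dd v
=\sqrt{\frac8\pi}\,\big(H(g)-H(g_\infty)\big).
\]
\end{lem}

\begin{proof}
We have $(1+v^2)\sqrt{g_\infty}=\sqrt{2/\pi}$ and $H(g_\infty)=-\sqrt{2\pi}$.
Expanding the square, the integral in the middle equals
$4-\sqrt{8/\pi}\int\sqrt g$. This gives the identity and the upper bound for
$\int\sqrt g$. The inequality on the left follows from the Cauchy--Schwarz
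inequality, because $\int(1+v^2)(\sqrt g+\sqrt{g_\infty})^2\le8$.
\end{proof}

\section{An estimate for the $\chi^2$-divergence}\label{secchi}

In this section $u,\varrho\in L^2(\R)$ are two probability densities. We study the
function
\begin{equation}\label{defchi}
\chi^2(y)=\int_\R\frac{(u(z-y)-\varrho(z))^2}{\varrho(z)}\dd z
=\int_\R\frac{u(x)^2}{\varrho(x+y)}\dd x-1\ \in[0,+\infty].
\end{equation}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the scalar
product of $L^2(0,\infty)$. Functions on $(0,\infty)$ are extended by zero when we
convolve them or take their Fourier transform. Let $U$ and $V$ be the restrictions of
$\hat u$ and $\hat\varrho$ to $[0,\infty)$. They are continuous, bounded by $1$, and
equal to $1$ at the origin. We assume that
\begin{equation}\label{gauge}
\|U\|^2=1,\qquad \theta:=\|V\|^2<1 .
\end{equation}
By \eqref{planch}, this can be achieved by a common dilation of $u$ and $\varrho$
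whenever $\int u^2>\int\varrho^2$.

\subsection*{Auxiliary functions}

For $\xi\ge0$ we set
\[
A(\xi)=\int_\xi^\infty|U(\eta)|^2\dd\eta,\qquad
K(\xi)=\int_0^\infty\overline{U(\eta)}\,U(\xi+\eta)\dd\eta .
\]
These functions are continuous, and since $\|U\|=1$,
\begin{equation}\label{AK}
A(\xi)-|K(\xi)|^2=\int_0^\infty|U(\xi+\eta)-K(\xi)U(\eta)|^2\dd\eta\ \ge0 .
\end{equation}
The product $a=U\overline V$ satisfies $\|a\|_{L^1}\le\sqrt\theta<1$ and
$\|a\|\le\sqrt\theta$. Hence we can define two elements of
$L^1\cap L^2(0,\infty)$ by
\[
r=a+a*a+a*a*a+\cdots,\qquad
k(\xi)=r(\xi)+\int_0^\infty\overline{r(\eta)}\,r(\xi+\eta)\dd\eta .
\]
Consider on $L^2(0,\infty)$ the operator
\[
P\psi(\xi)=\int_0^\infty\overline{a(\eta)}\,\psi(\xi+\eta)\dd\eta ,
\]
whose norm is at most $\sqrt\theta$. The power $P^n$ is given by the same formula,
with $a$ replaced by its $n$-fold convolution. Therefore $k=\sum_{n\ge0}P^nr$, and
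\begin{equation}\label{kP}
k-Pk=r,\qquad \|k\|\le\frac{\sqrt\theta}{(1-\sqrt\theta)^2}.
\end{equation}
Lastly, we put
\[
\Theta(\xi,\eta)=\overline{U(\eta)}\,k(\xi+\eta)-\overline{V(\eta)}\,k(\xi),
\qquad \xi,\eta>0,
\]
and we introduce the nonnegative quantity
\begin{equation}\label{defR}
\begin{aligned}
\Rem={}&\frac{\|V-(1-\theta)K\bar k\|^2}{1-\theta}
+(1-\theta)\int_0^\infty\big(A-|K|^2\big)|k|^2\dd\xi\\
&+(1-\theta)\int_0^\infty\!\!\int_0^\infty|\Theta|^2\dd\xi\dd\eta+\|Pk-\theta k\|^2 .
\end{aligned}
\end{equation}

\subsection*{The estimate}

\begin{prop}\label{key}
Under the assumption \eqref{gauge},
\[
\int_\R\frac{{\rm d}y}{\chi^2(y)}\ \le\ \pi\left(\frac1{1-\theta}-\Rem\right).
\]
\end{prop}

\begin{proof}
We proceed in three steps.

\medskip\noindent
{\bf Step I: the test function.}
Let $h(x)=\int_0^\infty U(\xi)e^{ix\xi}\dd\xi$, the integral being understood in the
$L^2$ sense. By Plancherel's formula $\int_\R|h|^2=2\pi$ and, for every $y\in\R$,
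\begin{equation}\label{means}
\int_\R u(z-y)\,h(z-y)\dd z=\|U\|^2=1,\qquad
\int_\R\varrho(z)\,h(z-y)\dd z=\hat a(y).
\end{equation}
Since $|\hat a|\le\sqrt\theta<1$, we may define
\[
\beta(y)=\frac1{1-\hat a(y)}=1+\hat r(y),\qquad
\Phi_y(z)=\re\Big[\beta(y)\big(h(z-y)-\hat a(y)\big)\Big].
\]
The densities $u$ and $\varrho$ have the same mass, so \eqref{means} gives
\[
\int_\R\big(u(z-y)-\varrho(z)\big)\Phi_y(z)\dd z=\re\big[\beta(y)(1-\hat a(y))\big]=1 .
\]
If $\chi^2(y)<+\infty$, then $u(\cdot-y)$ vanishes almost everywhere on
$\{\varrho=0\}$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{HCR}
\frac1{\chi^2(y)}\le\int_\R\varrho(z)\,\Phi_y(z)^2\dd z .
\end{equation}
If $\chi^2(y)=+\infty$, this is trivially true. The functions
\[
\Gamma(y)=\int_\R\varrho(z)|h(z-y)|^2\dd z,\qquad
G(y)=\int_\R\varrho(z)h(z-y)^2\dd z
\]
belong to $L^1(\R)$. We use the formula $2(\re\zeta)^2=|\zeta|^2+\re\zeta^2$, the
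second identity in \eqref{means} and the relation $\beta\hat a=\hat r$. Then
\eqref{HCR} becomes, for almost every $y$,
\begin{equation}\label{point}
\frac2{\chi^2}\le|\beta|^2\,\Gamma-|\hat r|^2+\re\big(\beta^2G-\hat r^{\,2}\big).
\end{equation}

\medskip\noindent
{\bf Step II: integration over the translations.}
The spectrum of $h$ lies in $[0,\infty)$. Thus, for $\xi\ge0$, the theorems of Fubini
and Plancherel give
\begin{equation}\label{GG}
\hat G(\xi)=V(\xi)\int_\R h(x)^2e^{ix\xi}\dd x=0,\qquad
\hat\Gamma(\xi)=V(\xi)\int_\R|h(x)|^2e^{ix\xi}\dd x=2\pi V(\xi)\overline{K(\xi)} .
\end{equation}
On the other hand, from $\beta=1+\hat r$ and the definition of $k$,
\[
\beta(y)^2=1+\int_0^\infty(2r+r*r)(\xi)\,e^{-iy\xi}\dd\xi,\qquad
|\beta(y)|^2=1+2\re\int_0^\infty k(\xi)\,e^{-iy\xi}\dd\xi .
\]
Both integrals converge absolutely. Together with \eqref{GG} and $K(0)=1$, these
formulas show that
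\[
\int_\R\beta^2G\dd y=0,\qquad
\int_\R|\beta|^2\,\Gamma\dd y=2\pi\big(1+2\re\langle V,K\bar k\rangle\big).
\]
Moreover $\int_\R|\hat r|^2\dd y=2\pi\|r\|^2$ and
$\int_\R\hat r^{\,2}\dd y=2\pi\int_\R r(\xi)r(-\xi)\dd\xi=0$. Integrating
\eqref{point} we obtain
\begin{equation}\label{half}
\int_\R\frac{{\rm d}y}{\chi^2(y)}\le
\pi\Big(1+2\re\langle V,K\bar k\rangle-\|r\|^2\Big).
\end{equation}

\medskip\noindent
{\bf Step III: completing the squares.}
Since $\int_0^\xi|U|^2=1-A(\xi)$ and $\bar a=\overline UV$, we have
\[
\int_0^\infty\!\!\int_0^\infty|\Theta|^2\dd\xi\dd\eta
=\int_0^\infty(1-A)|k|^2\dd\xi-2\re\langle Pk,k\rangle+\theta\|k\|^2 .
\]
We multiply by $1-\theta$ and add
$(1-\theta)\int_0^\infty A|k|^2+\|Pk-\theta k\|^2$. The right hand side becomes
$\|k\|^2-2\re\langle Pk,k\rangle+\|Pk\|^2$, which is $\|r\|^2$ by \eqref{kP}. Hence
\begin{equation}\label{sq1}
\|r\|^2=(1-\theta)\int_0^\infty A|k|^2\dd\xi
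+(1-\theta)\int_0^\infty\!\!\int_0^\infty|\Theta|^2\dd\xi\dd\eta+\|Pk-\theta k\|^2 .
\end{equation}
Furthermore, as $\|V\|^2=\theta$,
\begin{equation}\label{sq2}
1+2\re\langle V,K\bar k\rangle=\frac1{1-\theta}
+(1-\theta)\int_0^\infty|K|^2|k|^2\dd\xi-\frac{\|V-(1-\theta)K\bar k\|^2}{1-\theta}.
\end{equation}
The difference between \eqref{sq2} and \eqref{sq1} is $(1-\theta)^{-1}-\Rem$. In view
of \eqref{half}, the proof is complete.
\end{proof}

\begin{rem}
If we drop $\Rem$ and undo the dilation, Proposition \ref{key} says that
\[
\int_\R\frac{{\rm d}y}{\chi^2(y)}\le\frac1{\int_\R u^2-\int_\R\varrho^2}
\qquad\text{whenever}\quad\int_\R u^2>\int_\R\varrho^2 .
\]
For $u=c_b$ and $\varrho=c_{b'}$ with $b<b'$, one finds
$\chi^2(y)=(y^2+(b'-b)^2)/(2bb')$, and both sides are equal to $2\pi bb'/(b'-b)$.
\end{rem}

\section{A sharp convolution inequality}\label{secineq}

We can now prove Theorems \ref{th3} and \ref{thD}.

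\begin{proof}[Proof of Theorem \ref{th3}]
Let $\Delta(u_1,u_2,u_3)$ be the left hand side of \eqref{three} minus its right hand
side, and let $\chi^2$ be given by \eqref{defchi} with $u=u_1$, $\varrho=u_3$. Then
\[
\Delta=J-\left(\int_\R u_1^2-\int_\R u_3^2\right),\qquad
J=\int_\R u_2(y)^2\chi^2(y)\dd y .
\]
No probability density is periodic, so $\chi^2$ vanishes at one point at most, and
$J>0$. Thus $\Delta>0$ if $\int u_1^2\le\int u_3^2$, and also if $J=+\infty$.

Assume then $\int u_1^2>\int u_3^2$ and $J<+\infty$. A common dilation of the three
densities multiplies $\Delta$ by a positive constant, so we may suppose that
\eqref{gauge} holds. By \eqref{planch}, $\int u_1^2-\int u_3^2=(1-\theta)/\pi$. The
density $u_2$ vanishes almost everywhere on $\{\chi^2=+\infty\}$. The Cauchy--Schwarz
inequality and Proposition \ref{key} give
\[
1=\left(\int_\R u_2\dd y\right)^2\le J\int_\R\frac{{\rm d}y}{\chi^2(y)}
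\le\frac{\pi J}{1-\theta}\big(1-(1-\theta)\Rem\big).
\]
Since $1/(1-s)\ge1+s$ for $0\le s<1$, we conclude that
\begin{equation}\label{deficit}
\Delta(u_1,u_2,u_3)\ \ge\ \frac{(1-\theta)^2}{\pi}\,\Rem\ \ge\ 0 .
\end{equation}
This proves \eqref{three}.

Let us turn to the cases of equality. We first take $u_j=c_{b_j}$ with $b_3=b_1+b_2$,
which means that $u_3=u_1*u_2$. We have $\int c_b^2=1/(2\pi b)$, and
$2\pi b\,c_b^2=(g_\infty)_b$ is a probability density with mean zero and variance
$b^2$. The left hand side of \eqref{three} is therefore
\[
\frac1{4\pi^2b_1b_2}\cdot\frac{\pi(b_3^2+b_1^2+b_2^2)}{b_3}
=\frac1{2\pi}\left(\frac1{b_1}+\frac1{b_2}-\frac1{b_3}\right),
\]
so that $\Delta=0$. By translation, the same is true for Cauchy densities $u_1,u_2$
with arbitrary centers and $u_3=u_1*u_2$.

Conversely, suppose $\Delta=0$. After a dilation, \eqref{deficit} gives $\Rem=0$. The
first term in \eqref{defR} shows that $V=(1-\theta)K\bar k$ almost everywhere. Since
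$V$ does not vanish near the origin, $k\ne0$ almost everywhere in some interval
$(0,\delta)$. By the second term in \eqref{defR} and by continuity, $A=|K|^2$ on
$[0,\delta)$. Then \eqref{AK} implies
\[
U(\xi+\eta)=K(\xi)U(\eta),\qquad 0\le\xi<\delta,\quad\eta\ge0 .
\]
Taking $\eta=0$ we see that $K=U$ on $[0,\delta)$. The continuous function $U$ thus
satisfies $U(\xi+\eta)=U(\xi)U(\eta)$ in this range, with $U(0)=1$. It follows that
$U(\xi)=e^{-(b+ix_0)\xi}$ for $\xi\ge0$, and $b>0$ because $U\in L^2$. Hence $u_1$ is
a Cauchy density. So is $u_2$, since \eqref{three} is symmetric in $u_1$ and $u_2$.
Finally, $\Delta(u_1,u_2,\cdot)$ is nonnegative, strictly convex where it is finite,
and zero at $u_1*u_2$. It has no other zero, so $u_3=u_1*u_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $M=\int_\R\sqrt g\dd v$ and $\varrho=\sqrt g/M$. This is a probability density
with $\int\varrho^2=M^{-2}$. Its dilates satisfy $\varrho_p^2=g_p/(pM^2)$ and
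$\varrho_q^2=g_q/(qM^2)$. Since $1/p+1/q-1=(1-pq)/(pq)$, we get
\begin{equation}\label{link}
\Delta(\varrho_p,\varrho_q,\varrho)
=\frac1{pqM^3}\int_\R\frac{g_p*g_q}{\sqrt g}\dd v-\frac{1-pq}{pqM^2}
=\frac{D(g)}{pqM^3}.
\end{equation}
By Theorem \ref{th3}, $D(g)\ge0$. If $D(g)=0$, then $\varrho_p$ is a Cauchy density,
and so is $\varrho$. Conversely, if $\varrho$ is a Cauchy density, then
$\varrho_p*\varrho_q=\varrho$ because $p+q=1$, and $D(g)=0$. It remains to observe
that $\varrho=c_b(\cdot-v_0)$ if and only if $g(v)=b^{-1}g_\infty((v-v_0)/b)$.
\end{proof}

\section{Decay of the entropy}\label{secH}

In this section we prove Theorem \ref{thH}. The point is to justify the computation
of the derivative of $H$ for solutions which may be irregular and may vanish. This is
easier in the original variables, where there is no drift term.

\begin{proof}[Proof of Theorem \ref{thH}]
Let $f$ be given by Proposition \ref{exist}, and set $Q=f_p*f_q\ge0$ and
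$\varphi=e^tf$. Then $\partial_t\varphi=e^tQ$ in $L^1(\R)$, and we can choose jointly
measurable representatives such that
\[
\varphi(v,t)=f_0(v)+\int_0^te^\tau Q(v,\tau)\dd\tau .
\]
For almost every $v$ this function is locally absolutely continuous in $t$. Hence, for
$\eps>0$ and $s\le t$,
\[
\sqrt{\varphi(v,t)+\eps}-\sqrt{\varphi(v,s)+\eps}
=\frac12\int_s^t\frac{e^\tau Q(v,\tau)}{\sqrt{\varphi(v,\tau)+\eps}}\dd\tau .
\]
We let $\eps\downarrow0$ by monotone convergence and then integrate in $v$. The
quantity $m(t)=\int_\R\sqrt{f(v,t)}\dd v$ is finite by Lemma \ref{hell}, and
Tonelli's theorem gives
\[
e^{t/2}m(t)-e^{s/2}m(s)
=\frac12\int_s^te^{\tau/2}\int_\R\frac{Q(v,\tau)}{\sqrt{f(v,\tau)}}\dd v\dd\tau .
\]
Therefore $m$ is locally absolutely continuous, and
$2m'=\int_\R Q/\sqrt f\dd v-m$ almost everywhere. The definition of $g$ implies
\[
\int_\R\sqrt g\dd v=e^{pqt/2}\,m,\qquad
\int_\R\frac{g_p*g_q}{\sqrt g}\dd v=e^{pqt/2}\int_\R\frac Q{\sqrt f}\dd v .
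\]
Consequently $\frac{\rm d}{{\rm d}t}\int_\R\sqrt g\dd v=\frac12D(g)$ almost
everywhere, which is \eqref{Hid}. The sign of $D$ is given by Theorem \ref{thD}.

Suppose now that $H(g(t))=H(g(s))$ for some $s<t$. Then $D(g(\tau))=0$ for some
$\tau\in(s,t)$. Since $g(\tau)$ satisfies \eqref{norm}, Theorem \ref{thD} yields
$g(\tau)=g_\infty$. Thus $f$ coincides at time $\tau$ with the self-similar solution
of \eqref{boltz} issued from $g_\infty$. Uniqueness for the ordinary differential
equation \eqref{boltz} holds backward in time as well, so $g_0=g_\infty$.
\end{proof}

\section{Convergence in entropy}\label{secconv}

In this section we prove Theorem \ref{thconv}. The functional $H$ is not continuous
under weak convergence, so we have to exclude persistent oscillations of
$\sqrt{g(t)}$. The remainder $\Rem$ serves this purpose.

\begin{lem}\label{compact}
Let $g_n$ be densities satisfying \eqref{norm}, with
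$\inf_n\int_\R\sqrt{g_n}\dd v>0$ and $D(g_n)\to0$. Then a subsequence of $\sqrt{g_n}$
converges in $L^2(\R)$.
\end{lem}

\begin{proof}
Under the dilation $g\mapsto g_\lambda$, both $D(g)$ and $\int\sqrt g$ are multiplied
by $\sqrt\lambda$. By the assumption and by Lemma \ref{hell}, we can dilate each $g_n$
by a factor lying in a fixed compact subset of $(0,\infty)$ so as to have
$M:=\int\sqrt{g_n}=\sqrt{\pi/p}$. It suffices to consider the dilated sequence, whose
second moments are still bounded.

We apply the construction of Section \ref{secchi} to $\varrho=\sqrt{g_n}/M$ and
$u=\varrho_p$, omitting the index $n$ from the auxiliary functions. Here
$U(\xi)=V(p\xi)$, and by \eqref{planch} the condition \eqref{gauge} holds with
$\theta=p$. From \eqref{deficit} and \eqref{link} we get $D(g_n)\ge q^3M\,\Rem$, so
that $\Rem\to0$. Set
\[
F_n(T)=\frac1p\int_T^\infty|V|^2\dd\xi,\qquad B(T)=\int_T^\infty|k|^2\dd\xi .
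\]
Then $F_n(0)=1$ and $A(T)=F_n(pT)$. By Helly's theorem we may assume that the
nonincreasing functions $F_n$ converge pointwise to a function $F$. Let
$\ell=\lim_{T\to\infty}F(T)$. The integrals $\int x^2\varrho^2\dd x$ are bounded.
Therefore, by the Kolmogorov--Riesz criterion, the lemma follows if we show that
$\ell=0$. The same bound shows that $\|V'\|$ is bounded. As $V(0)=1$, we have
$|V|\ge1/2$ on an interval which does not depend on $n$, and so $\ell<1$.

By \eqref{kP}, $B(0)$ is bounded. The first two terms in \eqref{defR} tend to zero,
whence
\begin{equation}\label{c1}
\big\|\,q^2A|k|^2-|V|^2\,\big\|_{L^1(0,\infty)}\to0 .
\end{equation}
By the triangle inequality,
$\|\Theta(\cdot,\eta)\|\ge\big|\,|U(\eta)|\sqrt{B(\eta)}-|V(\eta)|\sqrt{B(0)}\,\big|$.
The third term in \eqref{defR} thus gives
\begin{equation}\label{c2}
\big\|\,|U|^2B-B(0)|V|^2\,\big\|_{L^1(0,\infty)}\to0 .
\end{equation}
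We integrate the identity $-(AB)'=|U|^2B+A|k|^2$ over $(T,\infty)$. By \eqref{c1} and
\eqref{c2},
\[
F_n(pT)\,B(T)=p\big(B(0)+q^{-2}\big)F_n(T)+o(1).
\]
The choice $T=0$ shows that $B(0)\to p/q^3$, and the last formula can be rewritten as
\begin{equation}\label{c3}
F_n(pT)\,B(T)=B(0)F_n(T)+o(1).
\end{equation}
On the other hand $A\le1$, so \eqref{c1} implies
\[
B(0)-B(T)\ge\frac p{q^2}\big(1-F_n(T)\big)+o(1)=qB(0)\big(1-F_n(T)\big)+o(1).
\]
In other words, $B(T)\le B(0)(p+qF_n(T))+o(1)$. We insert this in \eqref{c3} and let
$n\to\infty$, obtaining
\[
F(T)\le F(pT)\big(p+qF(T)\big),\qquad T\ge0 .
\]
As $T\to\infty$ this gives $\ell\le\ell(p+q\ell)$, that is, $q\ell(1-\ell)\le0$. Since
$0\le\ell<1$, we must have $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconv}]
By \eqref{Hid} and Lemma \ref{hell}, $\int_0^\infty D(g(t))\dd t<+\infty$. Hence there
are times $t_n\to+\infty$ with $D(g(t_n))\to0$. Theorem \ref{thH} also gives
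$\int\sqrt{g(t_n)}\ge\int\sqrt{g_0}>0$. By Lemma \ref{compact}, along a subsequence
$\sqrt{g(t_n)}$ converges in $L^2$, and so $g(t_n)$ converges in $L^1$. By Lemma
\ref{weak}, the limit of $g(t_n)$ is $g_\infty$. The energy controls the tails
uniformly in time, since
\[
\int_{|v|>L}\sqrt{g(v,t)}\dd v\le
\left(\int_\R v^2g(v,t)\dd v\right)^{1/2}
\left(\int_{|v|>L}\frac{{\rm d}v}{v^2}\right)^{1/2}=\sqrt{\frac2L}\, .
\]
Therefore $H(g(t_n))\to H(g_\infty)$ along the subsequence. Since $H(g(t))$ is
monotone, it converges to $H(g_\infty)$ as $t\to+\infty$. The last assertion follows
from Lemma \ref{hell}.
\end{proof}

\section{Other collision rules and open questions}\label{secopen}

The paper \cite{FPTT} deals with general mixing parameters $p,q>0$. The condition
$p+q=1$ in Theorem \ref{thH} cannot be removed. Indeed, if $H$ is nonincreasing along
all solutions scaled to unit energy, its unique minimizer $g_\infty$ must be
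stationary. This requires
\[
\hat g_\infty(p\xi)\hat g_\infty(q\xi)
=\hat g_\infty(\xi)+\tfrac12(p^2+q^2-1)\,\xi\,\hat g_\infty'(\xi).
\]
For $\xi>0$ the left hand side is a polynomial times $e^{-(p+q)\xi}$ and the right
hand side is a polynomial times $e^{-\xi}$. Hence $p+q=1$.

On the other hand, neither $H$ nor $g_\infty$ depends on the coefficient of
restitution, which may therefore be random. Let $\mu$ be a probability measure on
$(0,1/2]$, and consider the equation
$\partial_tf=\int(f_{1-q}*f_q-f)\dd\mu(q)$, scaled to unit energy. The proof in
Section \ref{secH} applies without change and gives Theorem \ref{thH}, with $D$
replaced by its average with respect to $\mu$.

A second route to the $H$-theorem was suggested in \cite[Section 7]{FPTT}, namely the
reverse Young type inequality
\[
\int_\R\sqrt{g_p*g_q}\dd v\ \ge\ \frac{3+p^2+q^2}4\int_\R\sqrt g\dd v ,\qquad p+q=1 .
\]
This inequality is false. If $g$ is a Gaussian, the quotient of the two integrals is
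$s^{1/4}$ with $s=p^2+q^2<1$, and $s^{1/4}<(3+s)/4$ by strict concavity.

Two questions remain open. The first is to obtain from \eqref{deficit} a quantitative
lower bound for $D(g)$ in terms of $H(g)-H(g_\infty)$, for densities with a bounded
moment of some order larger than two. This would be a counterpart of the entropy
production inequalities of the elastic theory. The second is to find an entropy for
the inelastic Maxwell model in higher dimension, where the cooling state is not
explicit.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{weak}]
Let $f_\infty(t)$ be the solution of \eqref{boltz} issued from $g_\infty$, and let
$d(\xi,t)=|\hat f(\xi,t)-\hat f_\infty(\xi,t)|\le2$. Since Fourier transforms of
probability densities are bounded by $1$, Duhamel's formula gives
\begin{equation}\label{duh}
d(\xi,t)\le e^{-t}d(\xi,0)+\int_0^te^{s-t}\big(d(p\xi,s)+d(q\xi,s)\big)\dd s .
\end{equation}
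By \eqref{norm}, $d(\xi,0)=o(\xi^2)$ as $\xi\to0$. Thus for every $\eps>0$ there is
$C_\eps$ such that $d(\xi,0)\le\eps\xi^2+C_\eps|\xi|^{5/2}$ on $\R$. The function
\[
\sigma(\xi,t)=\eps\,\xi^2e^{(p^2+q^2-1)t}+C_\eps|\xi|^{5/2}e^{(p^{5/2}+q^{5/2}-1)t}
\]
satisfies \eqref{duh} with equality. Gronwall's lemma, applied to the bounded function
$\sup_\xi(d-\sigma)_+$, shows that $d\le\sigma$. Since
$\hat g(\xi,t)=\hat f(e^{pqt}\xi,t)$, we obtain
\[
|\hat g(\xi,t)-\hat g_\infty(\xi)|\le\eps\,\xi^2+C_\eps|\xi|^{5/2}e^{S(5/2)t},\qquad
S(\alpha)=p^\alpha+q^\alpha-1+\alpha pq .
\]
The function $S$ is strictly convex and vanishes at $2$ and $3$, so $S(5/2)<0$. We
conclude by letting first $t\to+\infty$ and then $\eps\to0$.
\end{proof}

\end{document}
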